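\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hn}{{\tt h}}
\newcommand{\bn}{{\tt b}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The Hardy number of a multiply connected domain and hyperbolic distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_\alpha$ be the part of the circle $|w|=\alpha$ that lies in a domain $D$. Karafyllia showed that the Hardy number $\hn(D)$ of a simply connected domain equals $\liminf d_D(0,F_\alpha)/\log\alpha$, where $d_D$ is the hyperbolic distance. For a general domain this lower limit is the Bergman number $\bn(D)$, which may be larger. We prove that her formula holds whenever the disk $|w|\le\alpha$ meets $o(\log\alpha)$ holes of $D$, and that $o$ cannot be replaced by $O$. If the holes have upper logarithmic density $\nu$ and $\C\setminus D$ has an unbounded component, then $\bn(D)\le\hn(D)+2\nu\log(\pi/2)$, and the constant is best possible. Among all domains, the supremum of $\bn(D)-\hn(D)$ is asymptotic to $2\nu\log(1/\nu)$ as $\nu\to0$. We also answer a question of Karafyllia on two limits introduced by Poggi-Corradini.
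\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We determine how many holes a domain may have before hyperbolic distance ceases to give its Hardy number. Throughout, $D\subset\C$ is an unbounded hyperbolic domain containing $0$, and a \emph{hole} of a domain is a bounded component of its complement. Hyperbolic metrics have curvature $-1$; we write $\lambda_D$ for the density and $d_D$ for the distance. For $\alpha>0$ let $F_\alpha=D\cap\{|w|=\alpha\}$, let $D_\alpha$ be the component of $D\cap\{|w|<\alpha\}$ containing $0$, and put
\[d(\alpha)=d_D(0,F_\alpha),\qquad \omega(\alpha)=\omega_{D_\alpha}(0,F_\alpha),\]
where $\omega_{D_\alpha}$ is harmonic measure.

The Hardy number $\hn(D)$, due to Hansen \cite{Ha}, is the supremum of the $p>0$ such that every holomorphic map from the unit disk $\D$ into $D$ belongs to $H^p(\D)$; it is $0$ if there is no such $p$. Building on work of Ess\'en \cite{Es}, Kim and Sugawa \cite[Lemma 3.2]{KS} proved for every domain that
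\begin{equation}\label{ks}
\hn(D)=\liminf_{\alpha\to+\infty}\frac{\log\omega(\alpha)^{-1}}{\log\alpha}.
\end{equation}
For simply connected $D$, Karafyllia \cite[Theorem 1.1]{Ka} obtained the formula
\begin{equation}\label{ka}
\hn(D)=\liminf_{\alpha\to+\infty}\frac{d(\alpha)}{\log\alpha},
\end{equation}
and Karafyllia and Karamanlis \cite{KK} showed that this number is also the Bergman number $\bn(D)$, the analogue of $\hn(D)$ for weighted Bergman spaces. Recently Contreras, Cruz-Zamorano and Rodr\'iguez-Piazza \cite[Theorem 1.2]{CCR} proved that, whatever the connectivity of $D$,
\begin{equation}\label{ccr}
\bn(D)=\liminf_{\alpha\to+\infty}\frac{d(\alpha)}{\log\alpha}.
\end{equation}
The reader may take (\ref{ccr}) as the definition of $\bn(D)$. Thus (\ref{ka}) is the statement that $\hn(D)=\bn(D)$.

One always has $\hn(D)\le\bn(D)$. Betsakos and Cruz-Zamorano \cite{BC} showed that the inequality can be strict. They also proved equality for a class of domains whose typical members are sectors and half-strips with finitely many holes. There are examples with $0=\hn(D)<\bn(D)<\infty$ in \cite{CCR} and with $0<\hn(D)<\bn(D)<\infty$ in the paper of Betsakos and Karamanlis \cite{BK}, who record as open the problem of deciding when equality holds.

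We settle the part of this problem that depends only on the number of holes. Let $n(\alpha)$ be the number of holes of $D$ that meet $\{|w|\le\alpha\}$. We assume that it is finite for every $\alpha$, and set
\[\nu=\nu(D)=\limsup_{\alpha\to+\infty}\frac{n(\alpha)}{\log\alpha}.\]
Nothing is assumed about the size, shape or position of the holes. As in \cite{Ka}, the limits of the quotients in (\ref{ks}) and (\ref{ka}), when they exist, are called $L$ and $\mu$.

\begin{theorem}\label{main}
If $n(\alpha)=o(\log\alpha)$, in particular if $D$ is finitely connected, then
\[\hn(D)=\bn(D)=\liminf_{\alpha\to+\infty}\frac{d(\alpha)}{\log\alpha}.\]
The quotients in {\rm(\ref{ks})} and {\rm(\ref{ka})} also have the same upper limit. Hence $L$ exists if and only if $\mu$ exists, and then $L=\mu$.
\end{theorem}

For simply connected domains, \cite[Theorem 1.3]{Ka} gives a necessary and sufficient condition for the existence of $L$ to imply that of $\mu$, and \cite[Question 1.1]{Ka} asks whether that condition always holds. By Theorem \ref{main}, it does.

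When $\nu>0$ the formula can fail, and the next two theorems say by how much. Put
\[\kappa=2\log\frac{\pi}{2}=0.903\ldots\]

\begin{theorem}\label{sharp}
Suppose that $\C\setminus D$ has an unbounded component. Then there is a constant $C_D$ such that, for all large $\alpha$,
\begin{equation}\label{sharp1}
\omega(\alpha)\le C_D\,(n(\alpha)+1)^2\left(\frac{\pi^2}{4}\right)^{n(\alpha)}e^{-d(\alpha/2)}.
\end{equation}
Consequently $\bn(D)\le\hn(D)+\kappa\nu$.
\end{theorem}

\begin{theorem}\label{general}
There is an absolute constant $C$ such that, for every $D$ and all large $\alpha$,
\begin{equation}\label{general1}
d(\alpha/4)\le\log\frac1{\omega(\alpha)}+2N\log\left(1+\frac{\log\alpha}{N}\right)+CN+\log\log\alpha,
\end{equation}
where $N=n(\alpha)+2$. Consequently $\bn(D)\le\hn(D)+2\nu\log(1+1/\nu)+C\nu$ if $0<\nu<\infty$.
\end{theorem}

\begin{example}\label{ex}
Let $0<\nu<\infty$ and $\varepsilon>0$.
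\begin{enumerate}[\rm(i)]
\item There is a domain $D$ as in Theorem \ref{sharp} with $\nu(D)=\nu$, $\hn(D)<\infty$ and $\bn(D)\ge\hn(D)+(\kappa-\varepsilon)\nu$.
\item There is a domain $D$ with $\nu(D)=\nu$, $\hn(D)=0$ and $\bn(D)\ge2\nu\log(1+1/(9\nu))$.
\end{enumerate}
\end{example}

So no positive density can be allowed in Theorem \ref{main}. The constant $\kappa$ in Theorem \ref{sharp} is optimal for every $\nu$, and the hypothesis of that theorem cannot be dropped. The bound of Theorem \ref{general} has the right order for every $\nu$ and the right leading term as $\nu\to0$.

When there are no holes, (\ref{sharp1}) has an exact form. Poggi-Corradini \cite{PC} asked whether $\omega(\alpha)\le Ce^{-d(\alpha)}$, and Karafyllia \cite{Ka2} showed that this is false. It becomes true as soon as the two radii differ.

\begin{theorem}\label{simply}
If $D$ is simply connected and $0<\rho<\alpha$, then
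\[\omega(\alpha)\le\frac{\alpha+\rho}{\alpha-\rho}\,e^{-d(\rho)}.\]
The factor is best possible for every $\rho$ and $\alpha$.
\end{theorem}

We have not found the best constant $C$ in Theorem \ref{general}, and the following remains open.

\begin{question}
Is the supremum of $\bn(D)-\hn(D)$, over all domains with $\nu(D)=\nu$ and $\hn(D)<\infty$, asymptotic to $\kappa\nu$ as $\nu\to\infty$?
\end{question}

Section \ref{s2} collects known facts. In Section \ref{s3} we prove that a Poincar\'e series of a domain with $n$ holes is at most $(\pi^2/4)^n$ times its largest term, and we construct short paths across the level curves of a Green function. The theorems are deduced in Section \ref{s4}, and Section \ref{s5} contains the examples.

\section{Preliminaries}\label{s2}

\subsection{Hyperbolic metric}
If a subdomain $Y$ of a hyperbolic surface $X$ contains the ball of $X$ with centre $z$ and radius $R$, then the Schwarz lemma gives
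\begin{equation}\label{coth}
\lambda_Y(z)\le\coth(R/2)\,\lambda_X(z).
\end{equation}
Let $\HH$ be the upper half-plane and $S=\{0<\im\zeta<\pi\}$. Since $\lambda_S=1/\sin(\im\zeta)$, the function $\re\zeta$ is $1$-Lipschitz on $S$ and on its subdomains.

Write two points of $\D^*=\D\setminus\{0\}$ as $z_j=e^{i\zeta_j}$ with $|\re(\zeta_1-\zeta_2)|\le\pi$, and put $y_j=\im\zeta_j$, $\theta=(\zeta_1-\zeta_2)/2$. The distance formulas of $\HH$ and $\D$ give
\begin{equation}\label{punct}
\frac{\sinh\frac12d_{\D^*}(z_1,z_2)}{\sinh\frac12d_{\D}(z_1,z_2)}=\left|\frac{\theta}{\sin\theta}\right|\left(\frac{\sinh y_1\sinh y_2}{y_1y_2}\right)^{1/2}.
\end{equation}
Here $|\theta/\sin\theta|\le\pi/2$, because $|\sin\theta|^2=\sin^2\re\theta+\sinh^2\im\theta$ and $|\re\theta|\le\pi/2$.

\subsection{Harmonic measure}
For every $D$ and $\alpha$,
\begin{equation}\label{beur}
\omega(\alpha)\ge\frac2\pi e^{-d(\alpha)}.
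\end{equation}
This is due to Poggi-Corradini \cite{PC} for simply connected domains, and his proof applies in general. Indeed, let $p:\D\to D$ be a universal covering with $p(0)=0$. By the maximum principle, a point nearest to $0$ at which $|p|=\alpha$ is connected to $\partial\D$ within $\{|p|\ge\alpha\}$. The Beurling--Nevanlinna projection theorem now gives (\ref{beur}).

Every hole of $D_\alpha$ lies in $\{|w|<\alpha\}$ and contains a hole of $D$. So $D_\alpha$ has at most $n(\alpha)$ holes. Its Green function, extended by zero, satisfies $g_{D_\alpha}(0,w)=\int\log|\xi/w-1|\,\omega_{D_\alpha}(0,d\xi)$ off a finite set. The mean of this function on $|w|=\alpha/2$ is $\int\log^+(2|\xi|/\alpha)\,\omega_{D_\alpha}(0,d\xi)$, and therefore
\begin{equation}\label{green}
\sup_{|w|=\alpha/2}g_{D_\alpha}(0,w)\ge\omega(\alpha)\log2.
\end{equation}

Let $\Omega$ be a bounded domain with finitely many holes. After a conformal map its outer boundary is a circle. A universal covering of $\Omega$ then extends across a family of open boundary arcs that cover this circle; we say that their points lie \emph{over the outer boundary}. Harmonic measure at $p(0)$ is the image of normalized arc length under a universal covering $p:\D\to\Omega$. In particular, for $\Omega=D_\alpha$, its density at $\xi\in F_\alpha\cap\partial D_\alpha$ is
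\begin{equation}\label{dens}
\frac1{2\pi}\sum_jm_j,\qquad m_j=\frac1{|p'(\beta_j)|},
\end{equation}
where the $\beta_j\in\partial\D$ are the points over $\xi$.

\subsection{Punctured annuli and the Liouville measure}
By an annulus we mean a surface $A$ conformally equivalent to $S/T\mathbb Z$. The number $T=T(A)$ is the length of its core geodesic. If $P\subset A$ is finite, then $X=A\setminus P$ has two funnels and $|P|$ cusps. Let $\ell(X)$ be the least length in $X$ of a closed curve that is not contractible in $A$. Clearly $\ell(X)\ge T(A)$. Since $X$ has only finitely many closed geodesics below any given length, $\ell(X)$ is attained by a closed geodesic. Every such geodesic is simple, as otherwise it would contain a shorter loop with nonzero winding number.

The Liouville measure on the oriented geodesics $(x,x')$ of $\HH$ is $dx\,dx'/(x-x')^2$; see \cite{Bo}. It is M\"obius invariant. By Crofton's formula, the geodesics that cross a geodesic segment from a given side have measure equal to its length. We shall use that
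\begin{equation}\label{liou}
\text{the geodesics of $X$ from the first funnel to the second have measure $T(A)$.}
\end{equation}
To see this, write $X=\HH/\Gamma$ and let $O_1,O_2\subset\partial\HH$ be the sets over the two boundary curves of $A$. The function $\im\zeta/\pi$ lifts to the harmonic measure $u$ of $O_2$, so $\pi u_y(x)=\int_{O_2}(x-x')^{-2}dx'$ for $x\in O_1$. Integrating over $O_1/\Gamma$ gives $\pi$ times the flux of $\im\zeta/\pi$, which is $T(A)$.

\subsection{Geodesic length functions}
A $K$-quasiconformal map changes the length of the closed geodesic in a homotopy class by a factor of at most $K$. We also need the following theorem of Wolpert \cite{W1,W2}.

\begin{theorem}\label{wolpert}
On the Teichm\"uller space of a sphere with finitely many punctures, the length of the closed geodesic in a fixed nontrivial, nonperipheral homotopy class is a plurisubharmonic function.
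\end{theorem}

\section{Auxiliary lemmas}\label{s3}

The first four lemmas show that each puncture lengthens a long annulus by at most about $\kappa$.

\begin{lemma}\label{one}
For every $\varepsilon>0$ there is $\Lambda$ with the following property. If $X$ is an annulus $A$ with one point removed and $\ell(X)\ge\Lambda$, then $\ell(X)\le T(A)+\kappa+\varepsilon$.
\end{lemma}

\begin{proof}
Let $A=S/T\mathbb Z$, and represent the puncture by $q$ with $\re q=0$. One of the two open halves of $A$ bounded by its core geodesic misses the puncture, so $\ell(X)\le2T$. It therefore suffices to consider $T\to\infty$; all estimates below are uniform in $q$.

The points $\pm T/2+i\pi/2$ are at distance $T$ from each other in $S$, and at distance at least $T/2$ from $q$. Map $S\setminus\{q\}$ onto $\D^*$ and apply (\ref{punct}), in which $y_1,y_2\to0$. It shows that the two points are joined in $S\setminus\{q\}$ by a path of length at most $T+\kappa+o(1)$. This path stays in $|\re\zeta|\le T/2+1$, so its distance from the points $q+kT$, $k\ne0$, is at least $T/2-1$. It projects to a closed curve in $X$, and (\ref{coth}) gives
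\[\ell(X)\le(T+\kappa+o(1))\coth(T/4-1/2)=T+\kappa+o(1).\qedhere\]
\end{proof}

\begin{lemma}\label{psh}
Let $A=\{r<|z|<1\}$. For an $n$-tuple $P$ of distinct points of $A$, let $\ell_1(P),\ell_2(P)$ be the lengths of the geodesics $c_1,c_2$ bounding the funnels of $X=A\setminus P$. Then $\ell_1$ and $\ell_2$ are continuous and plurisubharmonic.
\end{lemma}

\begin{proof}
Nearby configurations are related by quasiconformal maps with dilatation close to $1$, which gives continuity. Choose finite sets $E_1\subset E_2\subset\cdots\subset\widehat\C\setminus A$ with union dense in $\widehat\C\setminus A$, such that $E_1$ has two points in each of the two complementary disks. Let $c^k$ be the geodesic of $\widehat\C\setminus(E_k\cup P)$ homotopic to $c_1$, and let $\ell^k(P)$ be its length. The functions $\ell^k$ are plurisubharmonic by Theorem \ref{wolpert}, and $\ell^k\le\ell^{k+1}\le\ell_1$. By monotone convergence it suffices to show that $\ell_1\le\lim\ell^k$; the proof for $\ell_2$ is the same.

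Take universal coverings $p_k:\D\to\widehat\C\setminus(E_k\cup P)$ that map a segment $[0,x_k]$ of length $\ell^k$ onto $c^k$. By Montel's theorem we may assume that $p_k\to p$ and $x_k\to x<1$. The Jordan curve $c^k$ divides $E_k\cup P$ in the same way as $c_1$. In particular its spherical diameter is bounded below, so $p$ is not constant. By Hurwitz's theorem the open set $p(\D)$ misses $P$ and every $E_k$, hence lies in $X$. Thus $c^k$ converges uniformly to the closed curve $p([0,x])\subset X$, whose length in $X$ is at most $\lim\ell^k$. For large $k$ this curve is homotopic in $X$ to $c^k$, and so to $c_1$.
\end{proof}

The next lemma is a special case of results of S\l odkowski \cite{Sl} on minima of plurisubharmonic functions. We include the short proof.

\begin{lemma}\label{maxp}
Let $u_1,u_2$ be continuous and plurisubharmonic near a compact set $K\subset\C^n$, where $n\ge2$. Then $\min(u_1,u_2)$ attains its maximum over $K$ on $\partial K$.
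\end{lemma}

\begin{proof}
Suppose not. After mollifying and adding a small multiple of $|z|^2$, we may assume that $u_1,u_2$ are smooth and strictly plurisubharmonic, and that their minimum has a local maximum, say at $0$. Then $du_1(0)$ and $du_2(0)$ are linearly dependent, so $\partial u_1(0)$ and $\partial u_2(0)$ annihilate a common vector $v\neq0$. For $w\in\C^n$ and $t\in\C$,
\[u_j(tv+t^2w)=u_j(0)+\re(a_jt^2)+b_j|t|^2+o(|t|^2),\qquad b_j>0.\]
We can make one of $a_1,a_2$ vanish. If some $\partial u_j(0)\ne0$, this is done by the choice of $w$. Otherwise it is done by the choice of $v$, since a complex quadratic form in $n\ge2$ variables has a nontrivial zero. Now choose $\arg t$ so that $\re(a_jt^2)=0$ for both $j$. Both functions increase along this curve, a contradiction.
\end{proof}

\begin{lemma}\label{many}
Let $\varepsilon,\Lambda$ be as in Lemma \ref{one}. If $X$ is an annulus $A$ with at most $n$ points removed and $\ell(X)\ge\Lambda$, then $\ell(X)\le T(A)+n(\kappa+\varepsilon)$.
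\end{lemma}

\begin{proof}
We use induction on $n$, for all annuli at once. The cases $n=0,1$ are known. Let $n\ge2$ and suppose that the assertion fails for $A=\{r<|z|<1\}$.

\textbf{Step 1:} The function $P\mapsto\ell(A\setminus P)$ is upper semicontinuous on $\overline A^{\,n}$. Indeed, if $P_k\to P$, then every relatively compact subdomain of $A\setminus P$ is eventually contained in $A\setminus P_k$. So the function attains its maximum $M$ on a compact set $Z$, and
\begin{equation}\label{M}
M\ge\Lambda,\qquad M>T(A)+n(\kappa+\varepsilon).
\end{equation}
By the induction hypothesis, every $P\in Z$ consists of $n$ distinct points of $A$.

\textbf{Step 2:} Let $P\in Z$, and let $c$ be any geodesic of $X=A\setminus P$ that realizes $\ell(X)=M$. We claim that all the punctures lie on one side of $c$. Suppose instead that the two sides contain $n_1,n_2\ge1$ punctures. Cut $X$ along $c$ and glue a funnel to each piece. We obtain surfaces $X_j=A_j\setminus P_j$ with $|P_j|=n_j<n$. The closed geodesics of $X_j$ lie in the piece taken from $X$, so $\ell(X_j)=M$. By induction,
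\[T(A_j)\ge M-n_j(\kappa+\varepsilon),\qquad j=1,2.\]

Let $V$ be the set of unit vectors based on $c$ that point into the second side. Its Liouville measure is $M$. Let $V_1\subset V$ consist of the vectors whose backward ray goes out through the first funnel without meeting $c$ again. Define $V_2$ likewise with forward rays and the second funnel. A geodesic that enters a funnel never returns, so $V_j$ parametrizes the geodesics of $X_j$ from its first funnel to its second. By (\ref{liou}), $V_j$ has measure $T(A_j)$. Distinct vectors of $V_1\cap V_2$ give distinct geodesics of $X$ from the first funnel to the second. Applying (\ref{liou}) to $X$, we get
\[T(A)\ge T(A_1)+T(A_2)-M\ge M-n(\kappa+\varepsilon),\]
contrary to (\ref{M}). This proves the claim.

\textbf{Step 3:} By Step 2, at $P\in Z$ only $c_1$ or $c_2$ can realize $\ell(X)$. All other competing geodesics are longer by a definite factor. The quasiconformal distortion bound then shows that $\ell(A\setminus P)=\min(\ell_1(P),\ell_2(P))$ on a compact neighbourhood $K$ of $Z$. This function equals $M$ on $Z$ and is smaller on $\partial K$, which contradicts Lemmas \ref{psh} and \ref{maxp}.
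\end{proof}

We come to the inequality behind Theorem \ref{sharp}. Step 2 of its proof is a variant of Thurston's method of shortening geodesics by removing strips from a surface \cite{Th}.

\begin{lemma}\label{key}
Let $\Omega=\HH/\Gamma$ be a bounded domain with $n$ holes. Suppose that $\infty$ and $x\in\mathbb R$ lie over two different points of the outer boundary. Then
\[\sum_{\gamma\in\Gamma}\gamma'(x)\le\left(\frac{\pi^2}{4}\right)^n\max_{\gamma\in\Gamma}\gamma'(x).\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} Suppose that all holes are points. Then $\Gamma$ is the group of a covering $\Phi:\HH\to\HH\setminus P$ with $|P|=n$, which we normalize by $\Phi(x)=0$ and $\Phi(z)=z+O(1)$ at $\infty$. The positive harmonic function $\im\Phi$ is $\Gamma$-invariant and majorizes $\im z$, so it majorizes each $\im\gamma(z)$. These are Poisson kernels with distinct poles. By the Herglotz representation $\im\Phi$ majorizes their sum, and hence
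\begin{equation}\label{herg}
\sum_\gamma\gamma'(x)\le\Phi'(x).
\end{equation}

Let $m=\max_\gamma\gamma'(x)$, and define $Y$ on $\HH\setminus P$ by $Y(\Phi(z))=\max_\gamma\im\gamma(z)$. Then $\log Y$ is $1$-Lipschitz in the hyperbolic metric. Since $\im\gamma(z)=|\gamma'(z)|\im z$ and $\Phi$ is conformal at $\infty$ and at $x$,
\[\lim_{w\to\infty}\frac{Y(w)}{\im w}=1,\qquad\lim_{w\to0}\frac{Y(w)}{\im w}=\frac m{\Phi'(x)}.\]
For $T\ge\Lambda$, apply Lemma \ref{many} to the annulus $\HH/\langle w\mapsto e^Tw\rangle$ with the image of $P$ removed. The shortest curve lifts to a path from a point $w$ with $|w|=e^{-T/2}$ to $e^Tw$. Its length in $\HH\setminus\bigcup_ke^{kT}P$, and so also in $\HH\setminus P$, is at most $T+n(\kappa+\varepsilon)$. Thus
\[T+n(\kappa+\varepsilon)\ge\log\frac{Y(e^Tw)}{Y(w)}=T+\log\frac{\Phi'(x)}m+o(1).\]
Letting $T\to\infty$ and then $\varepsilon\to0$ gives $\Phi'(x)\le e^{n\kappa}m$. With (\ref{herg}) this is the assertion.

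\textbf{Step 2:} In general, consider the Ford polygon
\[\mathcal F=\{z\in\HH:|\gamma'(z)|\le1\text{ for all }\gamma\in\Gamma\}.\]
It is a fundamental polygon with finitely many sides \cite[\S\S9.5, 10.1]{Be}. It is bounded by free sides on $\partial\HH$ and by arcs of isometric circles, and the maps that pair these arcs preserve $\im z$ on them. The quotient $\sum\gamma'(x)/\max\gamma'(x)$ is continuous and $\Gamma$-invariant in $x$. So we may assume that $x$ is an interior point of a free side, and then $\max\gamma'(x)=1$.

Let $J\subset\mathbb R$ be the union of the free sides that belong to holes, and put
\[\tau(s+iy)=\int_0^s1_{\mathbb R\setminus J}(t)\,dt+iy.\]
This map is $1$-Lipschitz in $\HH$. It collapses the vertical strips over $J$ to lines and translates each circular side of $\mathcal F$. Glue the polygon $\mathcal F_*=\tau(\mathcal F)$ by the translated pairings. The angles at the vertices are unchanged, so we obtain a hyperbolic surface $X_*$. The function $\log\im z$ on $\mathcal F_*$ descends to a $1$-Lipschitz function on $X_*$. A path of finite length therefore stays between two heights, and so in a compact set. Hence $X_*$ is complete, and $X_*=\HH/\Gamma_*$ for a group $\Gamma_*$ with fundamental polygon $\mathcal F_*$.

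The lift to $\HH$ of that $1$-Lipschitz function equals $\log\im z$ at large heights, so it is at least $\log\im z$ everywhere. It follows that $\im\gamma_*(z)\le\im z$ for $z\in\mathcal F_*$ and $\gamma_*\in\Gamma_*$. In particular $\max\gamma_*'(\tau(x))=1$.

The induced map $\Omega\to X_*$ only collapses finitely many disjoint strips to lines. So it is a homotopy equivalence, and $X_*$ is planar with $n+1$ ends. The $n$ ends that come from holes have no free sides left and are cusps. Thus Step 1 applies to $\Gamma_*$, $\infty$ and $\tau(x)$.

Finally, $\tau|_{\mathcal F}$ extends to a $1$-Lipschitz map of $\HH$ that is equivariant under an isomorphism $\gamma\mapsto\gamma_*$ of $\Gamma$ onto $\Gamma_*$. For $z\in\mathcal F$ and large $y$ we therefore have
\[d_\HH(iy,\gamma_*(\tau(z)))\le d_\HH(iy,\gamma(z)).\]
Letting $y\to\infty$ gives $\im\gamma(z)\le\im\gamma_*(\tau(z))$, and letting $z\to x$ gives $\gamma'(x)\le\gamma_*'(\tau(x))$. Summing over $\gamma$ and using Step 1, we obtain $\sum\gamma'(x)\le(\pi^2/4)^n$.
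\end{proof}

The last lemma is independent of the preceding ones. Let $\Omega$ be a bounded domain whose boundary consists of at most $N$ disjoint analytic Jordan curves, and let $B$ be one of its holes. Its Green function $g=g_\Omega(\cdot,w)$ has at most $N-1$ critical points, counted with multiplicity. For a regular value $t>0$, the set $\{g>t\}$ is a domain containing $w$. Let $\sigma_t$ be the boundary curve of this domain that separates it from $B$, and put
\[\varphi(t)=\int_{\sigma_t}|\nabla g|\,|dz|,\qquad\varphi_0=\int_{\partial B}|\nabla g|\,|dz|.\]
By Green's formula, $\varphi(t)$ is the flux of $g$ through the components of $\partial\Omega$ on the same side of $\sigma_t$ as $B$. So $\varphi$ is nondecreasing, is constant between critical values, and is at least $\varphi_0$. We extend it by right continuity.

\begin{lemma}\label{climb}
Let $0<t_0\le\varphi_0$, $t^*>t_0$ and $M=\int_{t_0}^{t^*}dt/\varphi(t)$. There is a regular value $u_0\in[t_0,3t_0/2]$ such that, for every $z\in\sigma_{u_0}$,
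\[d_\Omega(z,\{g\ge t^*\})\le\log\frac{t^*}{t_0}+2N\log\left(1+\frac MN\right)+CN,\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We use the flat metric $|\nabla g||dz|$. In this metric $g$ is $1$-Lipschitz, $w$ is infinitely far away, and a critical point of multiplicity $k$ is a cone point of angle $2\pi(k+1)\le4\pi k$. Suppose that $g(z)\ge r$ and that $z$ is at flat distance at least $r$ from the critical points. Then $z$ is the centre of an immersed flat disk of radius $r$, so
\begin{equation}\label{flat}
\lambda_\Omega(z)\le2|\nabla g(z)|/r.
\end{equation}

\textbf{Step 1:} Put $s_0=t_0$ and $t_{j+1}=t_j+s_j$. Let $s_{j+1}=2s_j$ if $2s_j\le\varphi(t_{j+1})$, and $s_{j+1}=s_j$ otherwise. By induction $s_j\le\min(t_j,\varphi(t_j))$. Let $J$ be the first index with $t_J\ge t^*$.

Let $k_j$ be the number of critical points, with multiplicity, whose values lie in
\[W_j=[t_j-s_j/2,\ t_j+3s_j].\]
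Both endpoints of $W_j$ increase with $j$, and $W_j\subset[t_{j-1},t_{j+3}]$, where $t_{-1}=0$. Hence $\sum k_j\le5N$. Choose $u_j\in[t_j,t_j+s_j/2]$ at distance at least $s_j/(4+4k_j)$ from all critical values. Note that $u_j<u_{j+1}\le t_j+2s_j$. We travel from $\sigma_{u_0}$ to $\sigma_{u_J}$ through the curves $\sigma_{u_j}$.

\textbf{Step 2:} We claim that every point of $\sigma_{u_j}$ is within hyperbolic distance $C(1+k_j)$ of $\sigma_{u_{j+1}}$. Take an arc of $\sigma_{u_j}$ of flat length $s_j$ that starts at the given point. By (\ref{flat}) its hyperbolic length is at most $8(1+k_j)$. With finitely many exceptions, the gradient lines ascending from this arc reach $\sigma_{u_{j+1}}$. They sweep out a set $Q$ of flat area at most $2s_j^2$.

On $Q$, (\ref{flat}) holds with $r(z)$ the smaller of $s_j/2$ and the flat distance to the critical points. Only the $k_j$ critical points with values in $W_j$ can be nearer to $Q$ than $s_j/2$. Using polar coordinates about these points, we find that the mean hyperbolic length of the gradient lines is at most
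\[\frac1{s_j}\int_Q\frac{2\,dA}{r}\le\frac1{s_j}\left(8s_j+4\pi k_js_j\right)=8+4\pi k_j.\]
This proves the claim. So the steps with $k_j\ge1$ cost at most $CN$ in total.

\textbf{Step 3:} Let $i,i+1,\dots,l$ be a maximal run of indices less than $J$ with $k_j=0$. Each gap between critical values accounts for at most one run, so there are at most $N$ runs. For $t\in W_i\cup\dots\cup W_l$ the curves $\sigma_t$ fill a flat cylinder with constant circumference $\varphi$ and height $H\le t_l-t_i+4s_l$. The level $u_i$ is at least $s_i/2$ above its bottom, and $u_{l+1}$ is at least $s_l$ below its top. Measured in the hyperbolic metric of the cylinder, a gradient line between these levels has length at most
\[\log\cot\frac{\pi s_i}{4H}+\log\cot\frac{\pi s_l}{2H}\le\log\frac{s_l}{s_i}+2\log\frac H{s_l}.\]

Put $M'=(t_l-t_i)/\varphi$. If $s_{j+1}=2s_j$ for all $i\le j<l$, then $t_l-t_i\le s_l$. Otherwise $s_l>\varphi/2$, and $t_l-t_i\le2M's_l$. In both cases $H/s_l\le5(1+M')$.

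Now sum over the runs. The terms $\log(s_l/s_i)$ add up to at most $\log(s_{J-1}/s_0)\le\log(t^*/t_0)$. The numbers $M'$ add up to at most $M$, so concavity gives $\sum\log(1+M')\le N\log(1+M/N)$. Together with Step 2, this proves the lemma.
\end{proof}

\section{Proofs}\label{s4}

\begin{proof}[Proof of Theorem \ref{simply}]
We begin with an estimate of Julia type that holds for every $D$. Let $p:\D\to D_\alpha$ be a universal covering with $p(0)=z_1$, where $|z_1|<\rho<\alpha$, and use the notation of (\ref{dens}). For $r$ close to $1$, the image of $[0,r\beta_j]$ crosses $F_\rho$. Measure the part before the crossing in the metric of $D$, and the rest in that of the disk $\{|w|<\alpha\}$. This gives
\[\log\frac{1+r}{1-r}\ge d_D(z_1,F_\rho)+\log\frac{\alpha+|p(r\beta_j)|}{\alpha-|p(r\beta_j)|}-\log\frac{\alpha+\rho}{\alpha-\rho}.\]
Since $\alpha-|p(r\beta_j)|\sim(1-r)/m_j$ as $r\to1$, we obtain
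\begin{equation}\label{julia}
\alpha m_j\le\frac{\alpha+\rho}{\alpha-\rho}\,e^{-d_D(z_1,F_\rho)}.
\end{equation}

If $D$ is simply connected, the sum (\ref{dens}) has one term. Take $z_1=0$ and integrate over $F_\alpha\cap\partial D_\alpha$, whose length is at most $2\pi\alpha$. This proves the inequality.

For sharpness, let $D$ be the union of $\{|w|<\alpha+\varepsilon\}$ and $\{\re w>0,\ |\im w|<\varepsilon\}$. Then $\omega(\alpha)=1$, and by kernel convergence $e^{d(\rho)}\to(\alpha+\rho)/(\alpha-\rho)$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take a boundary point of an unbounded component of $\C\setminus D$. Since the holes are compact and locally finite, some open disk $\Delta$ about this point meets no hole. Fix a component $G$ of $D\cap\Delta$ and a point $z_1\in G$. The domain $G$ is simply connected and different from $\Delta$, so
\[\eta:=\omega_G(z_1,\partial G\cap\Delta)>0.\]
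Let $\alpha>2|z_1|$ be so large that $G\subset D_\alpha$, and write $n=n(\alpha)$. The set $\partial G\cap\Delta$ lies on the outer boundary of $D_\alpha$. Let $p:\D\to D_\alpha$ be a universal covering with $p(0)=z_1$, and fix $\xi\in F_\alpha\cap\partial D_\alpha$. Removing the points $\beta_j$ from the arcs over the outer boundary leaves a family of open arcs. We claim that one of them has length at least $2\pi\eta/(n+1)$.

To prove this, map $D_\alpha$ conformally so that its outer boundary is a circle. Let $f:\D\to G$ be a Riemann map with $f(0)=z_1$, and write $f=p\circ\tilde f$ with $\tilde f(0)=0$. For a set of directions of measure at least $2\pi\eta$, the image of the radius under $f$ ends at a point of the outer circle other than $\xi$. Its image under $\tilde f$ then ends on one of our arcs.

At most $n+1$ arcs occur in this way. Indeed, the images under $f$ of $n+2$ such radii divide the inside of the outer circle into $n+2$ sectors. One sector contains no hole and does not have $\xi$ on its boundary, and the lifts of its two sides end on the same arc. By L\"owner's lemma for $\tilde f$, the arcs that occur have total length at least $2\pi\eta$. The claim follows.

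Let $x$ be the midpoint of the arc given by the claim. Then $2\eta/(n+1)\le|x-\beta_j|\le2$ for all $j$. Pass to $\HH$ by sending one of the $\beta_j$ to $\infty$. Up to a common factor, the functions $\im\gamma(z)$ correspond to the Poisson kernels $m_j(1-|z|^2)/|z-\beta_j|^2$. So Lemma \ref{key} says that
\[\sum_j\frac{m_j}{|x-\beta_j|^2}\le\left(\frac{\pi^2}4\right)^n\max_j\frac{m_j}{|x-\beta_j|^2}.\]
Combining this with (\ref{julia}) for $\rho=\alpha/2$, we get
\[\sum_jm_j\le\frac{(n+1)^2}{\eta^2}\left(\frac{\pi^2}4\right)^n\frac3\alpha\,e^{-d_D(z_1,F_{\alpha/2})}.\]
Integration in $\xi$ gives (\ref{sharp1}) with base point $z_1$ in place of $0$. By Harnack's inequality and the triangle inequality, changing the base point costs a factor independent of $\alpha$. The bound for $\bn(D)$ now follows from (\ref{ks}) and (\ref{ccr}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
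Fix $\delta>0$ with $\{|z|\le3\delta\}\subset D$, put $B=\{|z|\le\delta\}$, and let $\alpha$ be large. Exhaust $D_\alpha$ by analytically bounded domains of the same connectivity. By (\ref{green}), one of them, $\Omega_0$, contains $\{|z|\le3\delta\}$ and a point $w$ with $|w|=\alpha/2$ and $g_{\Omega_0}(0,w)\ge\omega(\alpha)/2$. We apply Lemma \ref{climb} to $\Omega=\Omega_0\setminus B$ and $g=g_\Omega(\cdot,w)$, extended by zero.

The maximum principle gives $g_{\Omega_0}(0,w)\le\log(\alpha/\delta)\,\omega_\Omega(w,\partial B)$. Hence
\begin{equation}\label{flux}
\varphi_0=2\pi\omega_\Omega(w,\partial B)\ge\frac{\pi\omega(\alpha)}{\log(\alpha/\delta)}.
\end{equation}
Put $t_0=\varphi_0/20$ and $t^*=\max_{|z|\le\alpha/4}g$. The mean of $g$ on $|z|=2\delta$ is $\varphi_0\log2/(2\pi)>2t_0$. So $t^*>t_0$, and $\sigma_{u_0}$ contains a point $z_0$ with $|z_0|\le2\delta$. For this point $d_D(0,z_0)\le\log5$. Comparison with the Green function of $\{|z|<\alpha\}$ gives $t^*\le\log(7/2)$. By the maximum principle, $\{g\ge t^*\}\subset\{|z|\ge\alpha/4\}$, and therefore
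\begin{equation}\label{reach}
d(\alpha/4)\le\log5+d_\Omega(z_0,\{g\ge t^*\}).
\end{equation}

It remains to estimate $M$. For a regular value $t<t^*$, the domain $\{g>t\}$ contains points of modulus $\alpha/4$ and $\alpha/2$. The curve $\sigma_t$ either surrounds $B$, or surrounds that domain and not $B$. In both cases its length in the metric $|dz|/|z|$ is at least $2\log2$. By the Cauchy--Schwarz inequality,
\[\frac{(2\log2)^2}{\varphi(t)}\le\int_{\sigma_t}\frac{|dz|}{|z|^2|\nabla g|}.\]
Integrating in $t$ and using the coarea formula on $\{\delta<|z|<\alpha\}$, we get $M\le4\log(\alpha/\delta)$. Since $\log(\alpha/\delta)\le2\log\alpha$ for large $\alpha$, Lemma \ref{climb}, (\ref{flux}) and (\ref{reach}) yield (\ref{general1}).

Finally, divide (\ref{general1}) by $\log\alpha$. As $x\mapsto2x\log(1+1/x)+Cx$ is continuous and increasing, the bound for $\bn(D)$ follows from (\ref{ks}) and (\ref{ccr}).
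\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $n(\alpha)=o(\log\alpha)$, then (\ref{general1}) and (\ref{beur}) give
\[d(\alpha/4)-o(\log\alpha)\le\log\omega(\alpha)^{-1}\le d(\alpha)+\log(\pi/2).\]
So the two quotients have the same lower limit and the same upper limit. Now apply (\ref{ks}) and (\ref{ccr}).
\end{proof}

\section{Examples}\label{s5}

The numbers $\hn(D)$, $\bn(D)$ and $\nu(D)$ are invariant under translation, so we do not insist here that $0\in D$.

\begin{proof}[Proof of Example \ref{ex}]
(i) Map $S\setminus\{i\pi/2\}$ conformally onto $\D^*$ so that the ends of $S$ go to $\pm1$. As $T\to\infty$, the images of the segments $\re\zeta=\pm T/2$ shrink to $\pm1$. For one point on each segment, the right side of (\ref{punct}) therefore tends uniformly to $\pi/2$. The distance between the segments in $S$ is $T$. So for large $T$ their distance in $S\setminus\{i\pi/2\}$ is at least $T+\kappa-\varepsilon$.

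Fix such a $T$ with $a:=\nu T\ge1$, and let $D$ be the image of
\[S\setminus\{i\pi/2+kT:k=0,1,2,\dots\}\]
under $\zeta\mapsto e^{\zeta/a}$. This is a sector of opening $\pi/a$ with a geometric sequence removed, and $\nu(D)=a/T=\nu$. The punctures do not affect harmonic measure, so $\hn(D)=a$ by (\ref{ks}). A path from a fixed point to $F_\alpha$ corresponds to a path in $S$ that crosses $\nu\log\alpha-O(1)$ of the rectangles $|\re\zeta-kT|<T/2$, $k\geq0$. Each crossing has length at least $T+\kappa-\varepsilon$. Hence
\[\bn(D)\ge\nu(T+\kappa-\varepsilon)=\hn(D)+(\kappa-\varepsilon)\nu.\]

(ii) We use a one-sided version of the domains in \cite[Section 7]{CCR}. Let $T=1/\nu$ and
\[D=\C\setminus\left(\{0\}\cup\{e^{kT}:k=0,1,2,\dots\}\right).\]
Then $\nu(D)=\nu$, and $\hn(D)=0$ by (\ref{ks}) because the complement is countable. Hempel's inequality \cite{He} states that
\[\lambda_{\C\setminus\{0,1\}}(z)\ge\frac1{|z|\left(\bigl|\log|z|\bigr|+K\right)},\qquad K=4.37\ldots\]
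Apply it, after scaling, to $\C\setminus\{0,e^{kT}\}\supset D$. A path that crosses the ring $\bigl|\log|z|-kT\bigr|<T/2$ has length at least $2\log(1+T/(2K))\ge2\log(1+T/9)$. A path to $F_\alpha$ crosses $\nu\log\alpha-O(1)$ of these rings, so $\bn(D)\ge2\nu\log(1+1/(9\nu))$.
\end{proof}

\end{document}
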